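\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[On Carleson's theorem for Jacobi polynomials]{On Carleson's theorem for Jacobi polynomials, uniformly in the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Jacobi series satisfy Carleson's maximal inequality in $L^2$ with an absolute constant for all $\alpha,\beta\ge0$. For ultraspherical series the inequality holds, uniformly in $\alpha$, in the optimal range $4/3<p<4$, and has a weighted vector-valued form. Hermite, Laguerre and Hankel expansions are limiting cases. We deduce a maximal version of the C\'ordoba--Mockenhaupt theorem on the disc multiplier, in the whole range $2d/(d+1)<p<2d/(d-1)$. In particular, the spherical partial Fourier integrals of any $f\in L^2(\mathbb R^d)$ converge to $f$ in the $L^2$ norm of almost every sphere centred at the origin.
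\end{abstract}

\maketitle

\noindent{\bf Keywords:} Jacobi polynomials, ultraspherical polynomials, uniform approximation, Carleson's theorem, disc multiplier

\section{Introduction}

Let ${\bf P}_k^{(\alpha,\beta)}$ be the orthonormal Jacobi polynomials. We absorb the weight into them, so that the functions
$$\phi_k(x)=(1-x)^{\alpha/2}(1+x)^{\beta/2}\,{\bf P}_k^{(\alpha,\beta)}(x)$$
form an orthonormal basis of $L^2(-1,1)$, and we put
$$S_nf=\sum_{k=0}^n\langle f,\phi_k\rangle\phi_k,\qquad S^*f=S^*_{\alpha,\beta}f=\sup_{n\ge0}|S_nf|.$$
Functions on $(-1,1)$ are extended by zero. Our aim is to bound $S^*$ independently of $\alpha$ and $\beta$. Standard formulas are taken from \cite{Sz}.

For fixed parameters the mean convergence of Jacobi series goes back to Pollard \cite{Po}, and the Carleson--Hunt theorem \cite{Ca,Hu} was carried over to them by Gilbert \cite{Gi} and Badkov \cite{Ba}. For Hermite and Laguerre series, mean convergence is due to Askey and Wainger \cite{AW}, and almost everywhere convergence follows from equiconvergence on compact intervals \cite{Mu}. Bounds for single partial Hankel integrals that are uniform in the order underlie the work of C\'ordoba \cite{Co} and Mockenhaupt \cite{Mo} on the disc multiplier. The size of an individual $\phi_k$ is now known uniformly in the parameters \cite{K1,BL}. We know of no uniform bound for the maximal operator, even for $p=2$.

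Our starting point is Krasikov's approximation \cite{K2} of ultraspherical polynomials by a cosine throughout the oscillatory region, uniformly in $\alpha$. It shows the two obstacles to such a bound. The phase is not linear in the degree. Also the turning points move with the degree, so that a supremum over $n$ can place one of them next to any given $x$. The main result is that neither costs more than a constant factor.

\begin{theorem}\label{th1}
Let $\alpha,\beta\ge0$, and assume one of the following:
\begin{enumerate}
\item[(i)] $\alpha=\beta$ and $4/3<p<4$;
\item[(ii)] $\alpha,\beta$ are arbitrary and $8/5<p<4$.
\end{enumerate}
Then $\|S^*_{\alpha,\beta}f\|_p\le C_p\|f\|_p$, where $C_p$ depends on $p$ only.
\end{theorem}

In the ultraspherical case one can treat all values of $\alpha$ at once.

\begin{theorem}\label{th2}
Let $4/3<p<4$ and $1/4<\gamma+1/p<3/4$. For every sequence $\alpha_i\ge0$,
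$$\Big\|(1-x^2)^\gamma\Big(\sum_i|S^*_{\alpha_i,\alpha_i}f_i|^2\Big)^{1/2}\Big\|_p\le C_{p,\gamma}\Big\|(1-x^2)^\gamma\Big(\sum_i|f_i|^2\Big)^{1/2}\Big\|_p .$$
\end{theorem}

This has a consequence for the spherical partial integrals
$$\mathcal S_Rf(x)=(2\pi)^{-d}\int_{|\xi|<R}\hat f(\xi)e^{ix\cdot\xi}d\xi .$$
For $f$ on $\mathbb R^d$, let $\|f\|_{(r)}$ be the norm of $\omega\mapsto f(r\omega)$ in $L^2(\mathbb S^{d-1})$. For $f$ on $\mathbb S^d$, let $\|f\|_{(x)}$ be the norm of $\omega\mapsto f(\sqrt{1-x^2}\,\omega,x)$ in the same space, and let $\Sigma_nf$ be the projection of $f$ onto the spherical harmonics of degree at most $n$.

\begin{theorem}\label{th3}
Let $d\ge2$ and $\frac{2d}{d+1}<p<\frac{2d}{d-1}$. Then
\begin{align}
\int_0^\infty\sup_{R>0}\|\mathcal S_Rf\|_{(r)}^p\,r^{d-1}dr&\le C_{p,d}\int_0^\infty\|f\|_{(r)}^p\,r^{d-1}dr,\label{euc}\\
\int_{-1}^1\sup_{n\ge0}\|\Sigma_nf\|_{(x)}^p(1-x^2)^{\frac{d-2}2}dx&\le C_{p,d}\int_{-1}^1\|f\|_{(x)}^p(1-x^2)^{\frac{d-2}2}dx .\label{sph}
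\end{align}
For $p=2$ the constant is absolute. If the respective right side is finite, then $\|\mathcal S_Rf-f\|_{(r)}\to0$ for almost every $r$, and $\|\Sigma_nf-f\|_{(x)}\to0$ for almost every $x$.
\end{theorem}

\begin{remark}
Without the supremum, \eqref{euc} is the theorem of \cite{Co,Mo}. For radial $f$ it is the theorem of Prestini \cite{Pr} and Kanjin \cite{Ka}, whose $L^2$ constant is thus independent of the dimension. The range of $p$ is optimal already for radial functions and a single $R$ \cite{He}. The supremum stands outside the angular norm, so Theorem \ref{th3} does not settle the classical question of pointwise convergence almost everywhere. It does show that functions $g(r)Y(\omega)$, with $Y$ a spherical harmonic of any degree, cannot disprove the corresponding maximal inequality in $L^2$.
\end{remark}

\begin{remark}\label{lim}
Theorem \ref{th1} is invariant under affine changes of variable. Put $x=y/\sqrt\alpha$ with $\alpha=\beta\to\infty$, or $x=1-2y/\beta$ with $\beta\to\infty$, and apply Fatou's lemma. This gives the maximal inequality for Hermite functions in $L^p(\mathbb R)$, $4/3<p<4$, and for Laguerre functions in $L^p(0,\infty)$, $8/5<p<4$, uniformly in $\alpha\ge0$.
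\end{remark}

\begin{remark}
The range in (i) is optimal even for Legendre series \cite{Po,NR}. In (ii) the number $8/5$ cannot be replaced by anything below $3/2$. Indeed, take the Laguerre functions $e^{-y/2}L_n(y)$ and $f=1_{[0,1/(8N)]}$. For $N\le n\le2N$ the coefficients of $f$ have order $1/N$, and the $n$th function has order $N^{-1/3}$ for $|y-4n|\le10$ \cite[Theorem 8.22.8]{Sz}. So the maximal partial sum is at least $cN^{-4/3}$ on $[4N,8N]$, which by Remark \ref{lim} forces $p\ge3/2$. We leave the range $3/2\le p\le8/5$ open.
\end{remark}

Near the diagonal we reduce the kernel of $S_n$ to a Carleson operator with nonlinear phases, to which a theorem of Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BD} applies. The rest of the kernel is too large to be estimated in absolute value when $x$ is near a turning point. We control it by orthogonality and by the smallness of the set of such $x$, in the spirit of Fefferman's density argument \cite{Fe}. The splitting of the Christoffel--Darboux kernel is a variant of Pollard's, and the class of weights we use was applied to the disc multiplier in \cite{DM}.

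\section{The approximation}

We may assume that $\alpha,\beta>0$, by continuity and Fatou's lemma, and that $f$ is real. The letters $C,c$ denote positive absolute constants unless a dependence is indicated, and $\asymp$ means that a ratio lies between two such constants.

Put $s=(\alpha+\beta)/2$ and $t_k=\sqrt{(k+s)(k+s+1)}$. For $t>s$ define the turning points $a=a_t$, $b=b_t$ by
\begin{equation}\label{D}
t^2(1-x^2)-\tfrac12\alpha^2(1+x)-\tfrac12\beta^2(1-x)=t^2D_t(x),\qquad D_t(x)=(x-a)(b-x).
\end{equation}
The intervals $[a_t,b_t]\subset(-1,1)$ increase with $t$ and shrink to a point as $t\to s$. Let a dot denote the derivative in $\xi=\artanh x$, that is $(1-x^2)\,d/dx$. Jacobi's equation takes the form
$$\ddot\phi_k+Q_k\phi_k=0,\qquad Q_k=t_k^2D_{t_k}.$$
The local frequency on $(a,b)$ is
\begin{equation}\label{sig}
\sigma_t(x)=\frac{t\sqrt{D_t(x)}}{1-x^2},\qquad\text{and}\qquad\frac{\partial\sigma_t}{\partial t}=D_t^{-1/2}.
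\end{equation}
In particular $\int_a^b\sigma_t=\pi(t-s)$.

Fix $n\ge1$ and $t=t_n$. We omit the indices when possible and write
$$\phi=\phi_n,\qquad\chi=\dot\phi/t,\qquad\ell=b-a,\qquad K(x,y)=\sum_{k\le n}\phi_k(x)\phi_k(y).$$

\begin{lemma}\label{cd}
The function $\chi$ lies in the span of $\phi_{n-1},\phi_n,\phi_{n+1}$, and for some $\tau_1,\tau_2\in(0,1]$
\begin{equation}\label{K}
K(x,y)=\tau_1\frac{\phi(x)\chi(y)-\chi(x)\phi(y)}{x-y}+\tau_2\,\phi(x)\phi(y).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal L\phi_k=t_k^2\phi_k$, where $\mathcal L=-\frac d{dx}(1-x^2)\frac d{dx}+\frac{\alpha^2}{2(1-x)}+\frac{\beta^2}{2(1+x)}$. Apply $\mathcal L-t^2$ to the recurrence $x\phi=A_{n+1}\phi_{n+1}+B_n\phi+A_n\phi_{n-1}$. With $\kappa=n+s+1/2$ this gives
$$2x\phi-2t\chi=(2\kappa+1)A_{n+1}\phi_{n+1}-(2\kappa-1)A_n\phi_{n-1},$$
and the first claim follows. Eliminating $\phi_{n-1}$, we get $A_{n+1}\phi_{n+1}=-\tau_1\chi+(\tau_2x+{\rm const})\phi$, where $\tau_1=\frac t{2\kappa}$ and $\tau_2=\frac12+\frac1{4\kappa}$. Now use the Christoffel--Darboux formula.
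\end{proof}

The number of oscillations within distance $r$ of a turning point is measured by
$$m_+(r)=\frac{t\sqrt\ell\,r^{3/2}}{(1+b)(1-b+r)},\qquad m_-(r)=\frac{t\sqrt\ell\,r^{3/2}}{(1-a)(1+a+r)} .$$
Both functions satisfy
\begin{equation}\label{gr}
(r/r')^{1/2}\le m_\pm(r)/m_\pm(r')\le(r/r')^{3/2},\qquad r\ge r'>0.
\end{equation}
For $r\le\ell/2$ we have $r\sigma(b-r)\asymp m_+(r)\asymp\int_{b-r}^b\sigma$, and similarly at $a$. Hence the common value $N=m_\pm(\ell)$ satisfies $N\asymp t-s\ge1$.

Define $\delta_\pm$ by $m_\pm(\delta_\pm)=c_0$. The absolute constant $c_0$ is taken so small that $\delta_\pm\le\ell/200$ and the integrals of $\sigma$ over $[a,a+\delta_-]$ and $[b-\delta_+,b]$ are at most $1/2$. Then
\begin{equation}\label{del}
cN^{-2}\le\frac{\delta_\pm}\ell\le CN^{-2/3},\qquad\frac{1-b^2}{t\sqrt\ell}\le C\delta_+^{3/2}.
\end{equation}
We call $[a+\delta_-,b-\delta_+]$ the \emph{bulk}. For $x\ge(a+b)/2$ put
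$$\delta=\delta_+,\qquad\rho(x)=|x-b|+\delta_+,\qquad m(x)=m_+(\rho(x)),$$
and use the mirror definitions for $x<(a+b)/2$. In the bulk, \eqref{gr} gives
\begin{equation}\label{m}
1/m\le C\min\{(\delta/\rho)^{1/2},\ N^{-1}(\ell/\rho)^{3/2}\}.
\end{equation}
Finally, let $E=1$ on $[a,b]$ and $E=e^{-c\rho/\delta}$ elsewhere, with a small $c$.

Part (i) of the next lemma is the Liouville--Green argument of \cite{K2}, with two parameters and without numerical constants.

\begin{lemma}\label{app}
{\rm(i)} There are a number $0\le\Gamma\le C$ and a primitive $\Theta=\Theta_n$ of $\sigma$ such that in the bulk
$$\phi=D^{-1/4}\big(\Gamma\cos\Theta+O(1/m)\big),\qquad\chi=-D^{1/4}\big(\Gamma\sin\Theta+O(1/m)\big),$$
with absolute implied constants.

{\rm(ii)} On the whole of $(-1,1)$,
$$|\phi|\le C(\ell\rho)^{-1/4}E,\qquad|\chi|\le C(\ell\rho)^{1/4}E,\qquad K(x,x)\le C\,\frac{m}{\rho}\,E .$$
\end{lemma}

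\begin{proof}
(i) As a function of $\Theta$, the function $g=D^{1/4}\phi$ satisfies
$$g''+(1+\varepsilon)g=0,\qquad\varepsilon=\frac{5\dot Q^2-4Q\ddot Q}{16Q^3}.$$
In the bulk $\rho\asymp\min(x-a,b-x)\le1-x^2$. So $|\dot Q|/Q\le C(1-x^2)/\rho$ and $|\ddot Q|/Q\le C(1-x^2)^2/\rho^2$, whence $|\varepsilon|\le Cm^{-2}$. By \eqref{gr}, the integral of $|\varepsilon|\,d\Theta\le C\,dx/(\rho m)$ between $x$ and the midpoint of $[a,b]$ is at most $C/m(x)$. The function $\zeta=(g-ig')e^{-i\Theta}$ satisfies $|\zeta'|\le|\varepsilon||\zeta|$. Choose the constant in $\Theta$ so that $\zeta=\Gamma\ge0$ at the midpoint. Gronwall's lemma gives $\zeta=\Gamma(1+O(1/m))$ and $|\zeta|\asymp\Gamma$. Also $\chi=D^{1/4}(g'+O(|g|/m))$.

It remains to bound $\Gamma$. On the middle half of $[a,b]$ the variable $\Theta$ covers a length $\asymp N$, and $\phi^2dx\asymp N^{-1}g^2d\Theta$. Since $|g''|\le C|g|$, the integral of $g^2$ over each $\Theta$-interval of a small fixed length is at least $c\Gamma^2$. Thus $1\ge\int\phi^2\ge c\Gamma^2$.

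(ii) By \eqref{K} and the differential equation,
$$K(x,x)=\tau_1t\,\frac{\chi^2+D\phi^2}{1-x^2}+\tau_2\phi^2 .$$
So in the bulk everything follows from (i). By symmetry it remains to treat $x\ge x_1=b-\delta_+$. We claim that for every $k\le n$
\begin{equation}\label{dec}
|\phi_k(x)|\le C|\phi_k(x_1)|\,e^{-c(x-x_1)/\delta}.
\end{equation}

Suppose that the maximum $H$ of $|\phi_k|$ on $[x_1,1)$ is attained at $x_2>x_1$, say with $\phi_k(x_2)=H$. Then $Q_k(x_2)\ge0$, so $x_2\le b$. To the left of $x_2$ we have $\ddot\phi_k\ge-QH$ as long as $\phi_k\ge0$, because $Q_k\le Q$. Since $Q$ decreases on $[x_1,b]$,
$$\int_{\xi_1}^{\xi_2}(\xi-\xi_1)Q\,d\xi\le\Big(\int_{x_1}^b\sigma\Big)^2\le\frac14,\qquad\xi_i=\artanh x_i .$$
Taylor's formula at $\xi_2$ now gives $\phi_k\ge3H/4$ on $[x_1,x_2]$. Thus in all cases $H\le\frac43|\phi_k(x_1)|$.

For $x>b$ the function $Q_k\le Q<0$ decreases, and $\phi_k,\dot\phi_k$ tend to zero as $x\to1$. Hence $|\phi_k|$ and $|\dot\phi_k|$ decrease there. So does $\dot\phi_k^2+Q_k\phi_k^2$, which is therefore nonnegative. It follows that at $x=b+r$
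$$-\frac d{dx}\log|\phi_k|\ge\frac{t\sqrt{|D|}}{1-x^2}\ge\frac{t\ell}{1-b^2}\sqrt{\frac r{\ell+r}},$$
where we used $1-x^2\le(1-b^2)(1+r/\ell)$. For $r\ge\delta$ this is at least $c/\delta$ by \eqref{del}. This proves \eqref{dec}, and with it the bounds for $\phi$ and $K(x,x)$.

The function $\chi^2+D\phi^2$ decreases on $[x_1,b]$, and $|\chi|$ decreases on $[b,1)$. So $|\chi|\le C(\ell\delta)^{1/4}$ on $[x_1,1)$. For $r\ge\delta$, by \eqref{del},
$$|\chi(b+2r)|\le\frac1r\int_{b+r}^{b+2r}\frac{1-y^2}t\Big|\frac{d\phi}{dy}\Big|\,dy\le C\sqrt{\ell\delta}\;|\phi(b+r)|,$$
which gives the decay of $\chi$.
\end{proof}

\section{The main term}

Let $M$ be the Hardy--Littlewood maximal operator and $M_qf=(M|f|^q)^{1/q}$. We call a weight $v$ on $\mathbb R$ \emph{admissible} if $v^2$ is a Muckenhoupt $A_2$ weight. Bounds in $L^2(v)$ will depend only on the $A_2$ constant of $v^2$. For the standard facts on weights see \cite{Gr}.

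For a countable family $\mathcal F$ of continuous real functions on $\mathbb R$ vanishing at a common point, put
$$\mathcal Cf(x)=\sup_{\vartheta\in\mathcal F}\ \sup_{0<R_1<R_2}\Big|\int_{R_1<|x-y|<R_2}\frac{e^{i\vartheta(y)}f(y)}{x-y}\,dy\Big| .$$
We use the main theorem of \cite{BD} for the real line and the Hilbert kernel. Let $\nu$ be a sufficiently large integer. Suppose that for each interval $B$ there is a metric $d_B$ on $\mathcal F$ with the following properties.
\begin{enumerate}
\item[(a)] The oscillation of $\vartheta-\theta$ on $B$ is at most $d_B(\vartheta,\theta)$.
\item[(b)] If $B\subset B'$, then $d_B\le d_{B'}$, and $2d_B\le d_{B'}$ when also $|B'|=2^\nu|B|$. If $|B'|=2|B|$ and $B'$ contains the centre of $B$, then $d_{B'}\le2^\nu d_B$.
\item[(c)] Every $d_B$-ball is covered by $2^\nu$ balls of half the radius.
\item[(d)] For Lipschitz $\varphi$ supported in $B$, with $\|\varphi\|=\sup|\varphi|+\frac12|B|\sup|\varphi'|$,
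$$\Big|\int_Be^{i(\vartheta-\theta)}\varphi\Big|\le2^\nu|B|\,\|\varphi\|\,(1+d_B(\vartheta,\theta))^{-1/\nu}.$$
\end{enumerate}
Then $\int_G\mathcal Cf\le C_{\nu,q}|G|^{1-1/q}|F|^{1/q}$ for $1<q\le2$, all Borel sets $F,G$, and all $|f|\le1_F$. By interpolation, $\mathcal C$ is bounded on $L^q$ for $1<q<2$.

The phases $\Theta_n$ are defined only between the turning points, and we extend them by means of \eqref{sig}. For $t\ge t_1$ put
$$\omega_t(y)=\begin{cases}D_t(y)^{-1/2},&y\in(a_t,b_t),\\ \big((b_t-a_t)\dist(y,[a_t,b_t])\big)^{-1/2},&y\notin[a_t,b_t].\end{cases}$$
Let $\mathcal F=\{\vartheta_n\}_{n\ge1}$, where $\vartheta_n(0)=0$ and $\vartheta_n'=\int_{t_1}^{t_n}\omega_t\,dt$. By \eqref{sig}, the difference $\sigma_{t_n}(y)-\vartheta_n'(y)$ is the same for all $n$ whose oscillatory interval contains $y$. Since these intervals are nested, there is a single real function $h$ such that
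\begin{equation}\label{h}
\Theta_n-\vartheta_n-h\ \text{ is constant on }(a_{t_n},b_{t_n})\text{ for each }n\ge1 .
\end{equation}

\begin{lemma}\label{car}
For this family, $\mathcal C$ is bounded on $L^2(v)$ for every admissible $v$, uniformly in $\alpha,\beta$.
\end{lemma}

\begin{proof}
Put $d_B(\vartheta_n,\vartheta_{n'})=\int_B|\vartheta_n'-\vartheta_{n'}'|$. Property (a) is clear. So is (c), because $(\mathcal F,d_B)$ is isometric to a subset of $\mathbb R$. We have $\omega_t\asymp\ell^{-1/2}(|y-a|^{-1/2}+|y-b|^{-1/2})$. Hence the mean of $\omega_t$ over $B=(x-R,x+R)$ is
$$\bar\omega_t\asymp\ell^{-1/2}\big((R+|x-a|)^{-1/2}+(R+|x-b|)^{-1/2}\big).$$
This gives the inequalities (b) for the measures $\omega_t\,dy$, with a large absolute $\nu$, and we integrate them in $t$. It also shows that $\omega_t\ge c\bar\omega_t$ on $B$ and $\int_B\omega_t^{3/2}\le C|B|\bar\omega_t^{3/2}$.

To prove (d), let $\psi=\vartheta_n-\vartheta_{n'}$ with $n>n'$, and assume $\Delta=d_B(\vartheta_n,\vartheta_{n'})\ge1$. For $\Lambda\ge1$ split $\omega_t$ into $\min(\omega_t,\Lambda\bar\omega_t)$ and the rest. The first part has four monotone pieces. Integration in $t$ gives $\psi'=\Omega_1+\Omega_2$ on $B$, where
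$$\Omega_1\ge\frac{c\Delta}{|B|},\qquad\operatorname{Var}_B\Omega_1\le\frac{4\Lambda\Delta}{|B|},\qquad\int_B|\Omega_2|\le\frac{C\Delta}{\sqrt\Lambda}.$$
Write $e^{i\psi}=(e^{i\psi})'/(i\Omega_1)-e^{i\psi}\Omega_2/\Omega_1$ and integrate the first term by parts. The integral in (d) is then at most $C|B|\|\varphi\|(\Lambda/\Delta+\Lambda^{-1/2})$. The choice $\Lambda=\Delta^{2/3}$ proves (d).

So $\mathcal C$ is bounded on $L^{4/3}$. Given an interval $I$, split $f=f_1+f_2$ with $f_1=f1_{3I}$. The mean of $\mathcal Cf_1$ over $I$ is at most $C\inf_IM_{4/3}f$. For $x,x'\in I$, the truncated integrals of $f_2$ at $x$ and $x'$ with the same $\vartheta,R_1,R_2$ differ by at most $C\inf_IMf$, since the phase depends on $y$ only. Hence the sharp maximal function of $\mathcal Cf$ is at most $CM_{4/3}f$. An admissible weight belongs to $A_{3/2}$, so $M_{4/3}$ is bounded on $L^2(v)$. The lemma follows from the Fefferman--Stein inequality. Its a priori hypothesis holds when $\mathcal F$ is replaced by a finite subfamily, and the bound does not depend on the subfamily.
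\end{proof}

\section{The error term}

For fixed $x$ and $n$, call a function of $y$ \emph{negligible} if, for some $R>0$, its modulus is at most a constant multiple of
\begin{equation}\label{neg}
\frac{R^{1/4}}{\rho(y)^{1/4}(R+|x-y|)}\qquad\text{or}\qquad\frac{R^{1/4}}{(R+|x-y|)^{5/4}}.
\end{equation}
Its integral against $|f|$ is at most $C_qM_qf(x)$ for every $q>4/3$. To see this, apply H\"older's inequality on each of the sets $|x-y|\le2^kR$, and use $\rho(y)\ge\dist(y,\{a,b\})$ and $q'<4$.

What is not negligible will be bounded by three families of operators, indexed by $j\ge0$. Let $L$ be an integer power of $2$. A \emph{packet} of type $(n,L)$ is a function $\eta e^{i\Theta_n}$, where $\eta$ vanishes outside $[a,b]\cap[b-2L,b-L]$ and has total variation at most $1$ on $\mathbb R$. Put
$$T_j^+f(x)=\sup\frac1L\Big|\int f\eta e^{i\Theta_n}\Big|,$$
the supremum being over all packets with $|x-b|+\delta_+\le2^{-j}L$. Define $T_j^-$ in the same way at the point $a$, and let $T_j=T_j^++T_j^-$. Put also
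$$V_jf(x)=\sup\ell^{-3/2}|\langle f,\chi\rangle|,\qquad W_jf(x)=\sup\ell^{-1/2}|\langle f,\phi\rangle|,$$
the suprema being over all $n\ge1$ for which $\rho(x)\le2^{-j}\ell$.

\begin{lemma}\label{T}
We have $T_jf+V_jf\le CMf$, and $W_jf\le C_qM_qf$ for $q>4/3$. Each of the operators $T_j,V_j,W_j$ has norm at most $C2^{-j/2}$ on $L^2$.
\end{lemma}

\begin{proof}
The pointwise bound for $T_j$ is clear. Those for $V_j$ and $W_j$ follow from Lemma \ref{app}(ii), with $R=\ell$ in \eqref{neg}.

Let $c_k=\langle f,\phi_k\rangle$. Since $\|\chi\|_2\le C\ell$, Lemma \ref{cd} gives
$$|\langle f,\chi\rangle|\le C\ell(|c_{n-1}|+|c_n|+|c_{n+1}|).$$
For each $n$ the set $\rho(x)\le2^{-j}\ell$ has measure at most $4\cdot2^{-j}\ell$. Therefore $\|V_jf\|_2^2+\|W_jf\|_2^2\le C2^{-j}\sum c_k^2$.

It remains to treat $T_j^+$, and we may assume $j\ge5$. For each dyadic interval $J$ consider the packets with
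$$L=2^j|J|,\qquad\delta_+\le|J|,\qquad\dist(b,J)\le|J| .$$
If there are any, choose one for which $|\int f\eta e^{i\Theta}|$ is at least half of its supremum, and put $e_J=L^{-1/2}\eta e^{i\Theta}$. Then $\|e_J\|_2\le1$ and
$$\|T_j^+f\|_2^2\le4\cdot2^{-j}\sum_J|\langle f,e_J\rangle|^2 .$$
So it suffices to show that the Gram matrix of the $e_J$ is bounded on $\ell^2$.

Let the supports of $e_J$ and $e_{J'}$ meet. Mark the data of $J'$ by primes, and assume $b\ge b'$. At a common point $L'\le b'-y\le b-y\le2L$. Hence $|J'|\le2|J|$ and $b-b'\le2L$.

If $b-b'\le10|J|$, then $2L'\ge L-10|J|$, and so $|J'|\ge|J|/4$. Each interval belongs to boundedly many such pairs, so these entries form a bounded matrix.

Let $b-b'>10|J|$. Then $t>t'$, and the distance $z$ between the centres of $J$ and $J'$ satisfies $z\asymp b-b'$ and $5|J|\le z\le3L$. By \eqref{D},
$$t^2D_t(y)-t'^2D_{t'}(y)=(t^2-t'^2)(1-y^2).$$
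Taking $y=b'$ gives $t^2-t'^2=t^2(b'-a)(b-b')/(1-b'^2)$. The same identity shows that on $[a',b']$
$$\frac1{\sigma_t-\sigma_{t'}}=\frac{t\sqrt{D_t}+t'\sqrt{D_{t'}}}{t^2-t'^2},$$
a concave function. On $[a',b']\cap[b-2L,b]$ we have $D_t\le2L(b'-a)$. Since $t\ge t'$ and $b'-a\ge\ell'$, we find there, by \eqref{del},
$$\frac1{\sigma_t-\sigma_{t'}}\le\frac{C\sqrt L}{b-b'}\cdot\frac{1-b'^2}{t'\sqrt{\ell'}}\le\frac{C\sqrt L\,|J'|^{3/2}}{z}.$$
By concavity the variation obeys the same bound. One integration by parts gives
$$|\langle e_J,e_{J'}\rangle|\le\frac C{\sqrt{LL'}}\cdot\frac{\sqrt L\,|J'|^{3/2}}z=C2^{-j/2}\,\frac{|J'|}z .$$
Apply Schur's test with the weights $|J|^{1/2}$. For fixed $J$, the sum of $|J'|^{3/2}/z$ over the $J'$ of a given length is at most $Cj|J'|^{1/2}$. Summing over lengths up to $2|J|$ gives $Cj|J|^{1/2}$. For fixed $J'$, the sum of $|J'||J|^{1/2}/z$ over the $J$ of a given length is at most $Cj|J'||J|^{-1/2}$. Summing over lengths from $|J'|/2$ on gives $Cj|J'|^{1/2}$. So this part of the matrix has norm at most $Cj2^{-j/2}\le C$.
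\end{proof}

\begin{lemma}\label{sum}
Let $v$ be admissible. Then $\sum_j2^{j/4}(T_j+V_j)$ is bounded on $L^2(v)$, and so is $M_q$ for some $q>4/3$. The operator $\sum_j2^{j/4}W_j$ is bounded on $L^p$ for $8/5<p<4$.
\end{lemma}

\begin{proof}
By the reverse H\"older inequality, $v=u^\theta$ with $u\in A_2$ and $\theta<1/2$. Then $v\in A_{1+\theta}$, so we can take $q=2/(1+\theta)$. The operators $T_j,V_j$ are uniformly bounded on $L^2(u)$, being dominated by $M$. Linearize the suprema and interpolate with Lemma \ref{T} by the Stein--Weiss theorem. Their norms on $L^2(v)$ are then $O(2^{-j(1-\theta)/2})$, and $(1-\theta)/2>1/4$.

Similarly, the $W_j$ are uniformly bounded on $L^q$ for every $q>4/3$. If $8/5<p<4$, we can write $1/p=(1-\theta)/2+\theta/q$ with $q>4/3$ and $\theta<1/2$. The Riesz--Thorin theorem completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

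Both theorems rest on a pointwise bound. For $q>4/3$ put
$$\mathcal Gf=\mathcal C(e^{ih}f)+M_qf+\sum_{j\ge0}2^{j/4}(T_jf+V_jf),\qquad\check f(y)=f(-y).$$

\begin{lemma}\label{pt}
We have $S^*f\le C_q\,\mathcal Gf+C\sum_j2^{j/4}W_jf$. If $\alpha=\beta$, then $S^*f\le C_q(\mathcal Gf+\mathcal G\check f)$.
\end{lemma}

\begin{proof}
The function $\phi_0$ is log-concave and has norm $1$. So it is at most $CR^{-1/2}e^{-c|x-x_0|/R}$, where $x_0$ is its point of maximum and $R=\phi_0(x_0)^{-2}$. Hence $|S_0f|\le CMf$.

Fix $n\ge1$. By symmetry let $x\ge(a+b)/2$, and put $r=\rho(x)$. All size estimates below come from Lemma \ref{app}.

\emph{Step 1: the window $|y-x|\le r/4$.} We use $K(x,y)^2\le K(x,x)K(y,y)$. If $x>b-3\delta_+$, this gives $|K|\le C\delta_+^{-1}e^{-cr/\delta_+}\le C/r$, which is negligible on the window.

Otherwise the window lies in the bulk. On it $m(y)\asymp m=m(x)$ and $D(y)/D(x)=1+O(|x-y|/r)$. So $|K|\le Cm/r$, and by \eqref{K}
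$$K(x,y)=\tau_1\Gamma^2\,\frac{\sin(\Theta(x)-\Theta(y))}{x-y}+O\Big(\frac1{m|x-y|}+\frac1r\Big).$$
Use the first bound for $|x-y|\le r/m$ and the second on the rest of the window. By \eqref{h} the sine contributes at most $C\,\mathcal C(e^{ih}f)(x)$. Everything else contributes at most $C(1+m^{-1}\log(2+m))Mf(x)\le CMf(x)$.

\emph{Step 2: outside the window.} Write $K=K_1+K_2+K_3$, where
$$K_1=\tau_1\frac{\phi(x)\chi(y)}{x-y},\qquad K_2=-\tau_1\frac{\chi(x)\phi(y)}{x-y},\qquad K_3=\tau_2\phi(x)\phi(y).$$
The term $K_2$ is negligible with $R=r$. If $r\ge\ell/100$, then
$$|K_1|+|K_3|\le C\ell^{-1}\big(1+(\ell/\rho(y))^{1/4}\big)e^{-c|x-y|/\ell},$$
a sum of negligible terms, and we are done.

From now on $r<\ell/100$. Split $K_1=K_4+K_5$, where
$$K_4=\tau_1\frac{\phi(x)\chi(y)}{x-a},\qquad K_5=\tau_1\frac{(y-a)\phi(x)\chi(y)}{(x-a)(x-y)}.$$
On the window $|K_3|+|K_4|\le C/r$, so we may integrate these two terms over all $y$. If $2^{-j-1}\ell<r\le2^{-j}\ell$, then $|\phi(x)|\le C2^{j/4}\ell^{-1/2}$. So they contribute at most $C2^{j/4}W_jf(x)$ and $C2^{j/4}V_jf(x)$ respectively.

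\emph{Step 3: the term $K_5$.} Let $\lambda\in[r,2r)$ be a power of $2$. We have
$$|K_5|\le C\,\frac{|y-a|}\ell\Big(\frac{\rho(y)}\lambda\Big)^{1/4}\frac{E(y)}{|x-y|}.$$
For $y\ge b-4\lambda$ outside the window this is negligible with $R=\lambda$, because $E$ decays on the scale $\delta_+\le\lambda$. For $y<a+\delta_-$ it is at most
$$C\ell^{-1}(\delta_-/\ell)^{5/4}(\ell/\delta_+)^{1/4}E(y)^{1/2}\le C\ell^{-1}N^{-5/6+1/2}E(y)^{1/2}$$
by \eqref{del}. This is negligible with $R=\ell$.

On $[a+\delta_-,b-4\lambda]$ replace $\chi$ by $-\Gamma D^{1/4}\sin\Theta$. By \eqref{m}, the error is at most $C\lambda^{1/4}|x-y|^{-5/4}$ to the right of $(a+b)/2$. To the left it is at most
$$\frac C\ell\Big(\frac\ell{\rho(y)}\Big)^{1/4}\frac{(\ell/\lambda)^{1/4}}N\le\frac C\ell\Big(\frac\ell{\rho(y)}\Big)^{1/4}.$$
Both errors are negligible. Cut the main term into the pieces $L\le b-y\le2L$, where $L=2^j\lambda$ and $j\ge2$. The coefficient of $\sin\Theta(y)$ is a bounded multiple of
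$$\phi(x)\,\frac{(y-a)^{5/4}(b-y)^{1/4}}{(x-a)(x-y)},$$
a product of monotone factors. On each piece its maximum and variation are at most $C\lambda^{-1/4}L^{-3/4}=C2^{j/4}/L$. So the piece contributes at most $C2^{j/4}T_j^+f(x)$. This proves the first claim.

\emph{Step 4: the case $\alpha=\beta$.} The operators $W_j$ arose only from $K_3$. Now $a=-b$ and, by parity,
$$\int K_3f\,dy=\tau_2\int_0^1\phi(x)\phi(y)\big(f(y)+(-1)^n\check f(y)\big)dy .$$
For $y>0$ we have $|\phi(x)\phi(y)|\le C\ell^{-1/2}\lambda^{-1/4}\rho(y)^{-1/4}E(y)$. For $y\ge b-4\lambda$ this is negligible with $R=\lambda$. On $(0,b-4\lambda)$ replace $\phi(y)$ by $\Gamma D^{-1/4}\cos\Theta$. By \eqref{m} the error is again at most $C\lambda^{1/4}|x-y|^{-5/4}$. On the piece $L\le b-y\le2L$, the maximum and variation of $\phi(x)D(y)^{-1/4}$ are at most $C\ell^{-1/2}(\lambda L)^{-1/4}\le C2^{j/4}/L$. So this piece contributes at most $C2^{j/4}(T_j^+f+T_j^+\check f)(x)$.
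\end{proof}

We pass to $L^p$ by limited range extrapolation \cite[Theorem 4.9]{AM}. The admissible weights form the class $A_{3/2}\cap RH_2$, where $RH$ denotes the reverse H\"older classes, and the case we need is the following. Suppose that a family of pairs $(F,G)$ of nonnegative functions satisfies $\int F^2v\le C_v\int G^2v$ for all admissible $v$. Then $\int F^pv\le C_{p,v}\int G^pv$ for $4/3<p<4$ and $v\in A_{3p/4}\cap RH_{(4/p)'}$, provided the left side is finite. For us $F$ can be restricted to $(-1,1)$, and truncating it removes the proviso.

\begin{proof}[Proof of Theorem \ref{th1}(ii)]
Choose $4/3<q<p$. Then $M_q$ is bounded on $L^p$. So are the other terms of $\mathcal G$, by Lemmas \ref{car} and \ref{sum} and extrapolation with $v=1$. Lemmas \ref{sum} and \ref{pt} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th2} and \ref{th1}(i)]
By Lemmas \ref{car}, \ref{sum} and \ref{pt}, the operator $S^*_{\alpha,\alpha}$ is bounded on $L^2(v)$ for every even admissible $v$, uniformly in $\alpha$. For $0<x<1$ put
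$$F(x)^2=\sum_i\sum_\pm|S^*_{\alpha_i,\alpha_i}f_i(\pm x)|^2,\qquad G(x)^2=\sum_i\sum_\pm|f_i(\pm x)|^2,$$
and let $F=G=0$ elsewhere. If $v$ is admissible, then so is $v(|x|)$. Hence $\int F^2v\le C_v\int G^2v$ for all admissible $v$. The weight $|1-x|^{\gamma p}$ belongs to $A_{3p/4}\cap RH_{(4/p)'}$ precisely when $1/4<\gamma+1/p<3/4$, so extrapolation gives Theorem \ref{th2}. Theorem \ref{th1}(i) is the case of one function and $\gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

Let $Y_i$ be an orthonormal basis of spherical harmonics on $\mathbb S^{d-1}$, with $Y_i$ of degree $k_i$. Put
$$\alpha_i=k_i+\frac{d-2}2,\qquad\gamma=\frac{d-2}2\Big(\frac1p-\frac12\Big).$$
The condition on $p$ says that $\frac d2|\frac1p-\frac12|<\frac14$. This is the condition on $\gamma$ in Theorem \ref{th2}, and it implies $4/3<p<4$. For $p=2$ we have $\gamma=0$, so the constants below do not depend on $d$.

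On $\mathbb S^d$, the functions $(1-x^2)^{-(d-2)/4}\phi_k(x)Y_i(\omega)$, where $\phi_k$ has parameters $(\alpha_i,\alpha_i)$, form an orthonormal basis of spherical harmonics, of degrees $k+k_i$. If $f=(1-x^2)^{-(d-2)/4}\sum f_i(x)Y_i(\omega)$, then $\Sigma_n$ acts on $f_i$ as $S_{n-k_i}$, or as zero when $n<k_i$. Therefore
$$\sup_n\|\Sigma_nf\|_{(x)}^2\le(1-x^2)^{-(d-2)/2}\sum_i|S^*_{\alpha_i,\alpha_i}f_i(x)|^2,$$
and \eqref{sph} follows from Theorem \ref{th2}.

On $\mathbb R^d$, first let $f=r^{-(d-2)/2}\sum g_i(r)Y_i(\omega)$ be a finite sum with $g_i\in C_c^\infty(0,\infty)$. Then $\mathcal S_R$ acts on $g_i$ as the partial Hankel integral of order $\alpha=\alpha_i$,
$$H^\alpha_Rg(r)=\int_0^\infty g(r')\int_0^RJ_\alpha(ur)J_\alpha(ur')\,u\,du\;r'dr' .$$
By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, $\phi_k(\cos(z/k))=\sqrt k\,(J_\alpha(z)+o(1))$ as $k\to\infty$, uniformly for bounded $z\ge0$. For large $\Lambda$ define $f_i$ by $f_i(\cos(r/\Lambda))=g_i(r)$, $0<r<\pi\Lambda$. The partial sums become Riemann sums, and
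$$(S_{[R\Lambda]}f_i)(\cos(r/\Lambda))\to H_R^{\alpha_i}g_i(r),\qquad\Lambda\to\infty .$$
Apply Theorem \ref{th2} to the $f_i$, substitute $x=\cos(r/\Lambda)$, and use Fatou's lemma. We obtain
$$\int_0^\infty\Big(\sum_i\sup_R|H_R^{\alpha_i}g_i|^2\Big)^{p/2}r^{2\gamma p+1}dr\le C_{p,\gamma}^p\int_0^\infty\Big(\sum_i|g_i|^2\Big)^{p/2}r^{2\gamma p+1}dr .$$
Since $2\gamma p+1=d-1-p(d-2)/2$, this implies \eqref{euc} for such $f$.

These functions are dense in the space normed by the right side of \eqref{euc}. The kernel of $\mathcal S_R$ is $O((1+|x|)^{-(d+1)/2})$, and $p'>2d/(d+1)$. So $f\mapsto\mathcal S_Rf(x)$ is continuous on that space, locally uniformly in $x$, and Fatou's lemma extends \eqref{euc} to all $f$.

Finally, $\mathcal S_Rf\to f$ uniformly for $f$ in the dense class above, and $\Sigma_nf\to f$ uniformly for finite sums of spherical harmonics. Together with \eqref{euc} and \eqref{sph}, this gives the convergence statements by the usual density argument. \qed

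\end{document}
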